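\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\addtocounter{section}{-1}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\step}[2]{\smallskip\noindent(#1)$\,\Rightarrow\,$(#2):}

\begin{document}

\title[Locally pointed spaces]{Locally pointed spaces:\\ a direct route to sector spaces and fan spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ern\'e identified the patch spaces of core spaces as the sector spaces, showed that core spaces and fan spaces form concretely isomorphic categories, and characterized the Lawson spaces of continuous domains among all ordered spaces. We give short, self-contained proofs of these results. They rest on one condition: each point has arbitrarily small neighborhoods with a least element. Web spaces, rounded ideals and the quasi-uniform theory of locally compact spaces are not needed.
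\end{abstract}

\maketitle

\section{Introduction}

When the points of an ordered set stand for pieces of information, the natural open sets are upper sets, and one cannot expect much separation. The usual remedy is to declare some lower sets open as well. One then wants to know which ordered spaces arise in this way, and whether the original topology can be recovered from them. We begin by fixing the language.

A \emph{quasi-order} $\leq$ on a set $X$ is a reflexive and transitive relation. We write $\up Y$ and $\dn Y$ for the upper and the lower set generated by $Y$, and abbreviate $\up\{x\}$ and $\dn\{x\}$ to $\up x$ and $\dn x$. A set is \emph{directed} (\emph{filtered}) if it contains an upper (lower) bound for each of its finite subsets, the empty one included.

The \emph{specialization order} of a space $(X,\cS)$ has $x\leq y$ iff $x$ lies in the closure of $\{y\}$. In a \emph{core space}, every point has a neighborhood base of sets $\up u$, formed in this order. A \emph{cotopology} $\cC$ of $\cS$ is a topology with specialization order $\geq$, and $(X,\leq,\cS\vee\cC)$ is then a \emph{patch space} of $(X,\cS)$. A \emph{coselection} $\zeta$ specifies a cotopology $\tau_\zeta\cS$ for every $\cS$, and thereby a \emph{$\zeta$-patch space} ${\rm P}_\zeta(X,\cS)$. The coselection $\upsilon$ takes the \emph{weak lower topology}, generated by the sets $X\setminus\up x$, and yields the \emph{weak patch space}.

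For core spaces, both questions were answered by Ern\'e in \cite{E16}; see also the expanded journal version \cite{E19}. His three central results are Theorems 3 (with Proposition 3), 4 and 5 of \cite{E16}. The proofs there draw on
\begin{itemize}
\item[--] results on web spaces and their patch spaces, quoted from \cite{E09} and from a companion paper,
\item[--] the representation of core spaces by idempotent relations \cite{E91}, together with their rounded ideals,
\item[--] the theorem of K\"unzi and Br\"ummer \cite{KB} and Lawson \cite{L91} on the coarsest quasi-uniformity of a locally compact space.
\end{itemize}
We reprove the three results without these tools. Let $Ry$ be the set of all $u$ such that $\up u$ is a neighborhood of $y$. Our method is to work in the patch topology throughout, and to ask each time whether \emph{every neighborhood of $y$ meets $Ry$}. In a core space this is the definition. Opening further lower sets cannot destroy it, because $Ry$ lies below $y$. Once it is known, the stability and separation properties can be read off.

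The relation $R$ is Ern\'e's interior relation \cite{E91,E16}, and he already makes use of the fact that sectors have least elements. A similar closure condition on the chronological past of a point appears in Minguzzi's work on spacetimes \cite{M}. Two steps below, (3)$\,\Rightarrow\,$(4) in Proposition \ref{cycle} and the use of the Hausdorff axiom in Theorem \ref{domain}, are condensed forms of arguments in \cite{E16}. The correspondence between sober core spaces and continuous domains goes back to \cite{H,L79}. The facts on interpolation and meet-continuity that we need are known as well \cite{E09,CLD,KLL}. We include their short proofs.

Section \ref{pointed} introduces the condition on $Ry$. In Section \ref{sectors}, one cycle of four implications settles sector spaces, for all cotopologies at once. In Section \ref{fans} we pass to fan spaces and write down a uniformity for them. Section \ref{domains} treats continuous domains, again by a single cycle.

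We argue in {\sf ZF}. Choice enters only through the one result we quote: in {\sf ZFC}, uniformizable spaces are completely regular \cite[Chapter 6]{K}.

\section{Locally pointed spaces}
\label{pointed}

A \emph{quasi-ordered space} $T=(X,\leq,\cT)$ carries a quasi-order and a topology; it is an \emph{ordered space} if $\leq$ is antisymmetric. Neighborhoods, which need not be open, and interiors $Y^\circ$ refer to $\cT$. The open upper sets form a topology $\cT^{\leq}$, and the open lower sets a topology $\cT^{\geq}$. The \emph{upper space} of $T$ is ${\rm U}T=(X,\cT^{\leq})$. Put
\[
Ry=\{u\in X: y\in(\up u)^\circ\}.
\]
This is a lower set contained in $\dn y$. The notions of \cite{E16} may be phrased as follows. The space $T$ is
\begin{itemize}
\item[--] a \emph{semi-qospace} if all sets $\up x$ and $\dn x$ are closed, and a \emph{qospace} if $\leq$ is closed in $X\times X$ (for ordered spaces: \emph{semi-pospace} and \emph{pospace}),
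\item[--] \emph{$\up$-stable} if $\up O$ is open whenever $O$ is open,
\item[--] \emph{upper regular} if for $y\in O\in\cT^{\leq}$ there are $U\in\cT^{\leq}$ and a closed upper set $B$ with $y\in U\subseteq B\subseteq O$,
\item[--] \emph{locally filtered} if each point has a base of filtered neighborhoods,
\item[--] \emph{d-stable} if the $\cT^{\geq}$-closure of each filtered neighborhood of $y$ meets $Ry$,
\item[--] \emph{core stable} if $\up O=\bigcup\{(\up u)^\circ:u\in O\}$ for all open $O$; that is, if $O$ meets $Ry$ whenever $O$ is open and $y\in\up O$.
\end{itemize}
An upper regular semi-pospace is called \emph{upper T$_3$-ordered}. An ordered space is \emph{T$_2$-ordered} if, for $y\not\leq z$, some open upper set containing $y$ is disjoint from some open lower set containing $z$.

Three remarks will be used freely. In a semi-qospace, $\cT^{\leq}$ and $\cT^{\geq}$ have the specialization orders $\leq$ and $\geq$. In an $\up$-stable space, the interior of an upper set is an upper set, so it is also the interior in ${\rm U}T$. Finally, an upper regular semi-qospace is a qospace, and is T$_2$-ordered if it is ordered: for $y\not\leq z$, take $O=X\setminus\dn z$ in the definition and separate $y$ from $z$ by $U$ and $X\setminus B$.

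We call $T$ \emph{locally pointed} if
\begin{equation}\tag{P}
\text{for each $y\in X$, every neighborhood of $y$ meets $Ry$.}
\end{equation}
Equivalently, each point has a base of neighborhoods with least elements. Indeed, a least element of a neighborhood of $y$ belongs to $Ry$; and if a neighborhood $N$ of $y$ contains $u\in Ry$, then $N\cap\up u$ is a neighborhood of $y$ with least element $u$.

\begin{lemma}\label{basic}
A quasi-ordered space is core stable iff it is $\up$-stable and locally pointed. In that case, each set $Ry$ is directed.
\end{lemma}

\begin{proof}
Core stability makes $\up O$ open and plainly gives (P). Conversely, if $\up O$ is open and contains $y$, then it meets $Ry$ by (P), and so does $O$, because $Ry$ is a lower set. For finite $F\subseteq Ry$, the upper bounds of $F$ form a neighborhood of $y$, so one of them lies in $Ry$.
\end{proof}

\section{Sector spaces}
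\label{sectors}

Let $T$ be a semi-qospace, and let $\cC\subseteq\cT^{\geq}$ be a topology. A \emph{$\cC$-sector} is a nonempty set $\up u\cap V$ with $V\in\cC$; it has $u$ as a least element. We say that $T$ is a \emph{$\cC$-sector space} if it is $\up$-stable and each point has a neighborhood base of $\cC$-sectors, and that $T$ is \emph{$\cC$-convex} if $\cT=\cT^{\leq}\vee\cC$.

\begin{proposition}\label{cycle}
For such $T$ and $\cC$, the following are equivalent:
\begin{itemize}
\item[(1)] $\cT=\cS\vee\cC$ for some core space $(X,\cS)$ with specialization order $\leq$.
\item[(2)] $T$ is a $\cC$-sector space.
\item[(3)] $T$ is $\cC$-convex, upper regular, locally filtered, $\up$-stable and d-stable.
\item[(4)] $T$ is $\cC$-convex and core stable.
\end{itemize}
In {\rm (1)}, necessarily $\cS=\cT^{\leq}$.
\end{proposition}

\begin{proof}
(1)$\,\Rightarrow\,$(2): Let $y\in O\in\cT$. Take $U\in\cS$ and $V\in\cC$ with $y\in U\cap V\subseteq O$, and then $u\in U$ and $W\in\cS$ with $y\in W\subseteq\up u$. Then $\up u\cap V$ is a sector neighborhood of $y$ inside $O$. It contains $u$, so
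\[
\up y\subseteq W\subseteq\up u\subseteq\up O .
\]
As $y\in O$ was arbitrary, $\up O\in\cS$. Hence $T$ is $\up$-stable, and $\cT^{\leq}=\cS$.

\step{2}{3} The interior of a sector $\up u\cap V$ is $(\up u)^\circ\cap V$, and $(\up u)^\circ\in\cT^{\leq}$. So $T$ is $\cC$-convex. Sectors have least elements; therefore $T$ is locally filtered and satisfies (P), which includes d-stability. For $y\in O\in\cT^{\leq}$, any $u\in O\cap Ry$ gives $y\in(\up u)^\circ\subseteq\up u\subseteq O$. This is upper regularity.

\step{3}{4} Let $O$ be open and $y\in\up O$. The open upper set $\up O$ contains a closed upper neighborhood $B$ of $y$, and $B$ contains a filtered neighborhood of $y$. As $B$ is $\cT^{\geq}$-closed, it meets $Ry$ by d-stability. Thus the lower set $Ry$ meets $\up O$, and hence $O$.

\step{4}{1} Put $\cS=\cT^{\leq}$. By Lemma \ref{basic}, for $y\in U\in\cS$ there is a $u\in U\cap Ry$, and $(\up u)^\circ\in\cS$. So $\up u$ is an $\cS$-neighborhood of $y$ inside $U$.
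\end{proof}

For $\cC=\cT^{\geq}$ one speaks of \emph{sector spaces} and \emph{strongly convex} spaces. The terms \emph{$\zeta$-sector space} and \emph{$\zeta$-convex} refer to $\cC=\tau_\zeta(\cT^{\leq})$, and include the requirement that this topology be contained in $\cT$ (see Example \ref{reading}). A continuous map between spaces is \emph{$\zeta$-proper} if preimages of sets closed in the $\zeta$-cotopology are closed in the $\zeta$-patch space. A map between quasi-ordered spaces is \emph{lower semicontinuous} if preimages of closed lower sets are closed.

\begin{theorem}[{\cite[Theorem 3, Proposition 3]{E16}}]\label{sector}
These four classes coincide:
\begin{itemize}
\item[(1)] the patch spaces of core spaces,
\item[(2)] the sector spaces,
\item[(3)] the strongly convex, upper regular, locally filtered, $\up$-stable and d-stable qospaces,
\item[(4)] the strongly convex, core stable (semi-)qospaces.
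\end{itemize}
Their ordered members are upper T$_3$-ordered and T$_2$-ordered.

For every coselection $\zeta$, the same holds with `$\zeta$-patch', `$\zeta$-sector' and `$\zeta$-convex' in place of `patch', `sector' and `strongly convex'. Moreover, ${\rm P}_\zeta$ and ${\rm U}$ are mutually inverse concrete isomorphisms between the category of core spaces with continuous (resp.\ $\zeta$-proper) maps and that of $\zeta$-sector spaces with isotone lower semicontinuous (resp.\ isotone continuous) maps.
\end{theorem}

\begin{proof}
A patch space $(X,\leq,\cT)$ of $(X,\cS)$ is a semi-qospace with $\cT=\cS\vee\cT^{\geq}$. So Proposition \ref{cycle} with $\cC=\cT^{\geq}$ gives the first assertion. The separation properties, including closedness of $\leq$, come from upper regularity.

If $T={\rm P}_\zeta(X,\cS)$ for a core space, then $\cS=\cT^{\leq}$ by Proposition \ref{cycle}, so the cotopology used is $\tau_\zeta(\cT^{\leq})$. The proposition with this $\cC$ yields the $\zeta$-version, and shows that ${\rm P}_\zeta$ and ${\rm U}$ are mutually inverse on objects.

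Continuous maps preserve specialization, and isotone maps pull upper sets back to upper sets. Hence a map $T\to T'$ of $\zeta$-sector spaces is continuous from ${\rm U}T$ to ${\rm U}T'$ iff it is isotone and lower semicontinuous. The topology of $T'$ is generated by its upper topology and the $\zeta$-cotopology of the latter. So such a map is $\zeta$-proper iff it is continuous from $T$ to $T'$.
\end{proof}

We have made some conventions explicit that are tacit in \cite{E16}. The following examples show that the theorem requires them.

\begin{example}\label{reading}
In a $\zeta$-sector space, the $\zeta$-cotopology must consist of open sets. Let $\zeta$ select all lower sets. The Euclidean line has neighborhood bases of sets $\up u\cap V$ with $V$ an open lower set, but it is not $\zeta$-convex. Also, $V$ must range over the cotopology, or a base of it, and not merely over a subbase: in the plane, which is the weak patch space of a core space, all nonempty sets $\up u\setminus\up a$ are unbounded. Neither point affects sector spaces or fan spaces.
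\end{example}

\begin{example}
The term `T$_3$-ordered' in \cite[Theorem 3]{E16} has to be read as `upper T$_3$-ordered'. Take disjoint copies $C_k$ $(k\in\omega)$ of the chain $\omega+1$, with tops $t_k$, and add a bottom $\bot$. With its Scott topology (see Section \ref{domains}), this poset $X$ is a core space. The lower sets that contain $C_k\setminus\{t_k\}$ for almost all $k$ form, together with $\emptyset$, a cotopology. In the patch space, each closed neighborhood of $\bot$ contains some $t_k$, although $X\setminus\{t_k:k\in\omega\}$ is an open lower set. So this sector space satisfies neither regularity nor the dual of upper regularity.
\end{example}

\section{Fan spaces}
\label{fans}

A \emph{fan} is a nonempty set $\up u\setminus\up F$ with $F$ finite. A \emph{fan space} is an $\up$-stable semi-qospace in which each point has a neighborhood base of fans. A quasi-ordered space is \emph{hyperconvex} if the sets $U\setminus\up F$, with $U\in\cT^{\leq}$ and $F$ finite, form a base of its topology.

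The entourages in the next proof are modeled on those of \cite{KB} and \cite[Proposition 4]{E16}. Forming them from the sets $\up u$ instead of open sets allows a direct verification.

\begin{theorem}[{\cite[Theorem 4]{E16}}]\label{fan}
These four classes coincide:
\begin{itemize}
\item[(1)] the weak patch spaces of core spaces,
\item[(2)] the fan spaces,
\item[(3)] the hyperconvex, upper regular, locally filtered, $\up$-stable and d-stable qospaces,
\item[(4)] the hyperconvex, core stable (semi-)qospaces.
\end{itemize}
Core spaces with continuous (resp.\ $\upsilon$-proper) maps and fan spaces with isotone lower semicontinuous (resp.\ isotone continuous) maps form concretely isomorphic categories. Every fan space is uniformizable and regular, and in {\sf ZFC} it is completely regular.
\end{theorem}

\begin{proof}
The sets $X\setminus\up F$ form a base of the weak lower topology, and they are open in every semi-qospace. So fan spaces are the $\upsilon$-sector spaces, and a semi-qospace is hyperconvex iff it is $\upsilon$-convex. Theorem \ref{sector} now gives all but the last sentence.

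Let $T$ be a fan space. For $v\in X$ and $u\in Rv$, consider the reflexive relation
\[
E_{uv}=\{(x,y): v\leq x\ \Rightarrow\ u\leq y\}.
\]
By (P), the neighborhood $(\up u)^\circ$ of $v$ contains some $w\in Rv$. Then $u\in Rw$, and $(x,y)\in E_{wv}$ and $(y,z)\in E_{uw}$ together imply $(x,z)\in E_{uv}$. Hence the relations $E_{uv}$ and their inverses generate a uniformity. Its neighborhood filter at $x$ is generated by their sections at $x$. Apart from $X$, these are
\[
\up u\quad(u\in Rv,\ v\leq x)\qquad\text{and}\qquad X\setminus\up v\quad(u\in Rv,\ u\not\leq x).
\]
Both kinds are $\cT$-neighborhoods of $x$: the first because $(\up u)^\circ$ is an upper set containing $v$, the second because $v\not\leq x$. Every $\up u$ with $u\in Rx$ occurs, with $v=x$. Every $X\setminus\up v$ with $v\not\leq x$ occurs too, since the neighborhood $X\setminus\dn x$ of $v$ meets $Rv$. Each fan neighborhood of $x$ is a finite intersection of such sets. So the uniformity induces $\cT$.

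Regularity follows as usual: for a symmetric entourage $E$, the closure of the $E$-section at $x$ lies in the $(E\circ E)$-section. Complete regularity is the result quoted in the introduction.
\end{proof}

\section{Lawson spaces of continuous domains}
\label{domains}

A \emph{domain} is here a poset $P=(X,\leq)$ in which every directed set $D$ has a join $\bigvee D$. An upper set is \emph{Scott open} if it meets each directed set whose join it contains. The Scott topology $\sigma P$ has specialization order $\leq$, and its weak patch space is the \emph{Lawson space} $\Lambda P$. Write $u\ll y$ if $u\in\dn D$ for every directed $D$ with $y\leq\bigvee D$. The domain is \emph{continuous} if each set $\{u:u\ll y\}$ is directed with join $y$. It is \emph{meet-continuous} if $y$ lies in the Scott closure of $\dn y\cap\dn D$ whenever $D$ is directed and $y\leq\bigvee D$.

A T$_0$ space is \emph{sober} if each irreducible closed set is a point closure, and a \emph{d-space} if the closure of each directed set is a point closure. Directed sets are irreducible, so sober spaces are d-spaces. An ordered space is \emph{mc-ordered} if each directed set has a join and, as a net, converges to it.

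Let $\curlywedge$ consist of the finite intersections of sets $\up u$, including $X$, and let $\diamondsuit$ consist of the finite unions of members of $\curlywedge$. An ordered space is \emph{$\curlywedge$-stable} (\emph{$\diamondsuit$-stable}) if, for each $Y$ in $\curlywedge$ (in $\diamondsuit$), the $\cT^{\leq}$-interior of $Y$ is the union of the $\cT^{\leq}$-interiors of the sets $\up u$ with $u\in Y$. For $\up$-stable spaces, this is just (P) restricted to neighborhoods that belong to $\curlywedge$ (to $\diamondsuit$).

\begin{theorem}[{\cite[Theorem 5]{E16}}]\label{domain}
For an ordered space $T$, the following are equivalent:
\begin{itemize}
\item[(1)] $T=\Lambda P$ for a continuous domain $P$.
\item[(2)] $T$ is a fan space, and ${\rm U}T$ is sober (or a d-space).
\item[(3)] $T=\Lambda P$ for a meet-continuous domain $P$, and $T$ is $\curlywedge$-stable and T$_2$.
\item[(4)] $T$ is a hyperconvex, mc-ordered, core stable (semi-)pospace.
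\item[(5)] $T$ is hyperconvex, mc-ordered, $\up$-stable, $\diamondsuit$-stable and T$_2$.
\end{itemize}
In place of T$_2$, one may require $T$ to be T$_2$-ordered, upper T$_3$-ordered, or T$_3$.
\end{theorem}

\begin{proof}
(1)$\,\Rightarrow\,$(3): The set $\{w: w\ll v\ll y\text{ for some }v\}$ is directed with join $y$. So $u\ll y$ implies $u\ll v\ll y$ for some $v$, and it follows that $\{y:u\ll y\}$ is a Scott open subset of $\up u$. Each Scott neighborhood of $y$ contains some $u\ll y$. Hence $(X,\sigma P)$ is a core space. Also, $P$ is meet-continuous, since such a $u$ lies in $\dn y\cap\dn D$ whenever $y\leq\bigvee D$. By Theorem \ref{fan}, $T$ is a fan space, so it is T$_2$ and $\up$-stable and satisfies (P). In particular, it is $\curlywedge$-stable.

\step{3}{5} We first note that
\begin{equation}\tag{$*$}
\up(U\cap V)\in\sigma P\quad\text{for every $U\in\sigma P$ and every lower set $V$.}
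\end{equation}
Indeed, if $D$ is directed and $\bigvee D\geq y\in U\cap V$, then $U$ meets $\dn y\cap\dn D\subseteq V$, so $D$ meets $\up(U\cap V)$. Applied to the basic open sets $U\setminus\up F$, this shows that $T$ is $\up$-stable with $\cT^{\leq}=\sigma P$, and so hyperconvex. A directed set with join in $U\setminus\up F$ is eventually in $U$ and never in $\up F$, so $T$ is mc-ordered.

For upper sets $A$ and $B$, put $U=(A\cup B)^\circ$. By ($*$), $\up(U\setminus A)$ is an open subset of $B$, whence $U\setminus B^\circ\subseteq A$. By ($*$) again, $U\setminus B^\circ\subseteq A^\circ$. Thus $(A\cup B)^\circ=A^\circ\cup B^\circ$. So each neighborhood of $y$ in $\diamondsuit$ contains one in $\curlywedge$, and therefore meets $Ry$.

\step{5}{4} Fix $y$. The upper bounds of a finite subset of $Ry$ form a neighborhood of $y$ that belongs to $\diamondsuit$, so one of them is in $Ry$. Thus $Ry$ is directed and converges to its join $x\leq y$.

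Let $U\setminus\up F$ be a basic open set containing $x$. Then $y\in U$. The set $\up F\in\diamondsuit$ misses $Ry\subseteq\dn x$, so it is not a neighborhood of $y$. Hence every neighborhood of $y$ meets $U\setminus\up F$, and T$_2$ forces $x=y$. So $Ry$ converges to $y$. This gives (P) and, by Lemma \ref{basic}, core stability.

If $y\not\leq z$, then $u\not\leq z$ for some $u\in Ry$, as $y=\bigvee Ry$. By hyperconvexity $\up u$ is closed, so $\up u\times(X\setminus\up u)$ is a neighborhood of $(y,z)$ disjoint from $\leq$. Thus $T$ is a pospace.

\step{4}{2} By Theorem \ref{fan}, $T$ is a fan space. Let $A$ be irreducible and closed in ${\rm U}T$, and put $I=\bigcup\{Ry:y\in A\}\subseteq A$. For finite $F\subseteq I$, each of the open upper sets $(\up u)^\circ$, $u\in F$, meets $A$. By irreducibility, some $y\in A$ lies in all of them; that is, $F\subseteq Ry$. Since $Ry$ is directed, so is $I$. Its join $s$ is a limit of $I$ and so belongs to $A$. By (P), $A$ lies in the closure of $I$, hence in $\dn s$. So $A=\dn s$, and ${\rm U}T$ is sober.

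\step{2}{1} Let ${\rm U}T$ be a d-space and $P=(X,\leq)$. The $\cT^{\leq}$-closure of a directed set $D$ has the form $\dn s$. Then $s=\bigvee D$, and every open upper set containing $s$ meets $D$. So $P$ is a domain, and $\cT^{\leq}\subseteq\sigma P$.

The lower set $Ry$ is directed by Lemma \ref{basic}. Its join is $y$, because by (P) every closed set $\dn z$ containing $Ry$ contains $y$. Hence $u\ll y$ implies $u\in Ry$. The converse holds because $(\up u)^\circ$ is Scott open. So $P$ is continuous. A Scott open set containing $y$ meets $Ry$ and is therefore a $\cT$-neighborhood of $y$. Thus $\cT^{\leq}=\sigma P$, and $T=\Lambda P$ by hyperconvexity.

\smallskip
Each of the three alternative separation axioms implies T$_2$, and all of them hold in ordered fan spaces by Theorems \ref{sector} and \ref{fan}.
\end{proof}

In a complete lattice, every member of $\curlywedge$ has the form $\up u$, so $\curlywedge$-stability is automatic. There, the equivalence of (1) and (3) is the classical description of continuous lattices by meet-continuity and a Hausdorff Lawson topology \cite[III--2.11]{CLD}.

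\end{document}
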